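# A direct proof of the stable uniqueness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the stable uniqueness theorem of Dadarlat and Eilers, starting from the definition of $KK$ by homotopy. One explicit $2\times2$ unitary, equal to the identity modulo compact operators, approximately exchanges the two members of a Cuntz pair at nearby times of a homotopy. Two block-diagonal sums of copies of this unitary give the required equivalence. The proof uses no operator homotopy, Kasparov product, Kasparov technical theorem, extension theory, Paschke duality or theory of derivations. The same construction proves the asymptotic form of the theorem.

## 1. Introduction

### The theorem

For a C\*-algebra $B$, let $H=\ell^2\otimes B$ be the standard Hilbert module. We write $\mathcal L$ for adjointable and $\mathcal K$ for compact operators. Thus $\mathcal K(H)=\mathcal K\otimes B$ and $\mathcal L(H)=M(\mathcal K\otimes B)$.

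A unital representation $\gamma:A\to\mathcal L(H)$ is *absorbing* if, for every unital representation $\theta$ of $A$ on a countably generated Hilbert $B$-module $E$, there are unitaries $W_k:E\oplus H\to H$ with

$$\|W_k(\theta(a)\oplus\gamma(a))W_k^*-\gamma(a)\|\to0\qquad(a\in A).$$

The usual definition also requires these differences to be compact. We will not need that.

**Theorem A.** *Let $A$ and $B$ be unital C\*-algebras, with $A$ separable, and let $\gamma:A\to\mathcal L(H)$ be a unital absorbing representation. Let $(e_n)$ be an approximate unit of projections for $\mathcal K(H)$ with $e_n\in M_{r_n}(B)$, and put $\gamma_n(a)=e_n\gamma(a)e_n$.*

*Let $\varphi,\psi:A\to B$ be $\ast$-homomorphisms such that $[\varphi]=[\psi]$ in $KK(A,B)$ and $\varphi(1)$ is unitarily equivalent to $\psi(1)$. Let $\mathcal F\subset A$ be finite and let $\varepsilon>0$. Then for every sufficiently large $n$ there is a unitary $u\in M_{r_n+1}(B)$ with*

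$$\|u(\varphi(a)\oplus\gamma_n(a))u^*-\psi(a)\oplus\gamma_n(a)\|<\varepsilon\qquad(a\in\mathcal F)$$

*and $u(\varphi(1)\oplus\gamma_n(1))u^*=\psi(1)\oplus\gamma_n(1)$.*

This contains Theorem 3.4.1 of Dadarlat and Eilers [DE98], the core result of that paper, from which they derive the uniqueness theorems used in their classification results. Their statement also assumes that $A$ is nuclear and that $\|[e_n,\gamma(a)]\|\to0$, and it asserts the conclusion for some $n$.

We also prove the form in which the theorem is now usually quoted. A *Cuntz pair* is a pair of $\ast$-homomorphisms $A\to\mathcal L(H)$ whose difference takes values in $\mathcal K(H)$.

**Theorem B** ([DE01]; with $U_0=1$, [GS]). *Let $A$ be separable and $B$ be $\sigma$-unital. Let $(\varphi,\psi)$ be a Cuntz pair whose class in $KK(A,B)$ is zero. Then there are a representation $\theta:A\to\mathcal L(H)$ and a norm-continuous path $(U_\tau)_{\tau\ge0}$ of unitaries in $1+\mathcal K(H\oplus H)$, with $U_0=1$, such that*

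$$\lim_{\tau\to\infty}\|U_\tau(\varphi(a)\oplus\theta(a))U_\tau^*-\psi(a)\oplus\theta(a)\|=0\qquad(a\in A).$$

### Previous proofs

Lin [Lin] obtained a stable uniqueness theorem for nuclear $A$ satisfying the universal coefficient theorem, when $A$ or $B$ is simple.

The proof in [DE98, §§3.2–3.4] begins with mapping cone extensions, the isomorphism $\operatorname{Ext}^{-1}\cong KK^1$ and Kasparov's version of Voiculescu's theorem. It then uses Skandalis' description of $KK$ by operator homotopy and a $K_1$ computation in a Paschke dual algebra. Finally it uses the theorem that automorphisms norm-connected to the identity are approximately inner. The proof in [DE01] removes nuclearity, but still relies on operator homotopy and on derivations.

The simplest proof I know of is that of Gabe and Szabó [GS], specialized to the trivial group. It has two stages.

1. Homotopy of Cuntz pairs implies stable operator homotopy [GS, Theorem 2.9]. This uses Kasparov's technical theorem.
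2. Operator homotopy implies asymptotic unitary equivalence through $1+\mathcal K$ [GS, §4]. Here quasicentral approximate units replace derivations.

The generalization in [GKN] also passes through stable operator homotopy. So does Szabó's recent theorem [Sz], which removes the summand $\theta$ when $\varphi$ and $\psi$ are themselves absorbing. The introduction of [Sz] also mentions a 2025 treatment of stable uniqueness by Cuntz. I have not been able to consult it, and this comparison does not cover it.

### What is new

The contribution is the proof. We never convert the given homotopy into an operator homotopy. Lemma 2 and Proposition 3 replace both stages above by one matrix calculation. They give explicit formulas for the unitary and for the stabilizing representation, which is a finite direct sum of evaluations of the homotopy.

Beyond basic facts about C\*-algebras and Hilbert modules, the proof of Theorem A cites two results: the existence of quasicentral approximate units, and Kasparov's stabilization theorem. The second is needed only to translate the definition of $KK$. Theorem A is proved in §§2–4. Section 5 proves Theorem B and is not needed for Theorem A.

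Several ingredients have precedents.

- Summing evaluations of a norm-continuous homotopy and shifting the summands is a familiar device in classification; see for example [Da].
- Voiculescu combined a discretized homotopy with quasicentral approximate units to prove homotopy invariance of quasidiagonality [Vo].
- The use of quasicentral approximate units and functional calculus to produce unitaries in $1+\mathcal K$ is in [GS].
- An exponential of a lift of the flip occurs in Cuntz's construction of the Kasparov product; see [CG, §3].
- Lemma 1 is standard, and the compression at the end of §4 follows the idea of [DE98].

## 2. Homotopies

From now on $A$ is separable and $B$ is $\sigma$-unital. These are the two cited results.

**(Q)** ([Ar, §1]; see also [Pe, 3.12.14].) Let $J$ be a C\*-algebra with a countable increasing approximate unit of positive contractions, and let $\mathcal D\subset M(J)$ be separable. Then the convex hull of that approximate unit contains an approximate unit $(h_n)_{n\geq1}$ with $\|[h_n,y]\|\to0$ for all $y\in\mathcal D$.

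**(S)** ([Ka].) If $E$ is a countably generated Hilbert module over a C\*-algebra $D$, then $E\oplus(\ell^2\otimes D)\cong\ell^2\otimes D$.

Put $IB=C([0,1],B)$ and

$$J=C([0,1],\mathcal K(H))=\mathcal K(\ell^2\otimes IB).$$

The elements of $M(J)=\mathcal L(\ell^2\otimes IB)$ are the bounded strictly continuous paths in $\mathcal L(H)$, with the supremum norm.

A *Cuntz homotopy* is a pair of $\ast$-homomorphisms $\alpha,\beta:A\to M(J)$ such that $\alpha(a)-\beta(a)\in J$ for all $a$. We write $\alpha_t,\beta_t$ for the evaluations at $t$. The paths $\alpha_t(a)$ and $\beta_t(a)$ are only strictly continuous, but their difference is compact and norm-continuous.

In Cuntz's picture, $KK(A,B)$ is the set of Cuntz pairs modulo Cuntz homotopy [JT, §4.1], and the next lemma holds by definition. We derive it from Kasparov's definition to show that nothing is hidden in the change of picture.

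**Lemma 1.** *Let $B$ be unital and let $\varphi,\psi:A\to B$ be $\ast$-homomorphisms with $[\varphi]=[\psi]$ in $KK(A,B)$. Then there are a Cuntz homotopy $(\alpha,\beta)$ and adjointable isometries $V_0,V_1:B\to H$ such that*

$$\alpha_0=V_0\varphi(\cdot)V_0^*,\qquad \alpha_1=V_1\psi(\cdot)V_1^*,\qquad \beta_0=\beta_1=0.$$

*Proof.* By definition [Bl, 17.2.2 and 17.3.1], there is a Kasparov $(A,IB)$-module whose fibres at $0$ and $1$ are unitarily equivalent to $(B\oplus0,\varphi,0)$ and $(B\oplus0,\psi,0)$. It provides representations $\pi^\pm$ of $A$ on countably generated Hilbert $IB$-modules $E^\pm$, and an adjointable operator $x:E^+\to E^-$, such that

$$x\pi^+(a)-\pi^-(a)x,\qquad(1-x^*x)\pi^+(a),\qquad(1-xx^*)\pi^-(a)$$

are compact for all $a$. By polynomial approximation, $g(x^*x)\pi^+(a)$ and $g(xx^*)\pi^-(a)$ are compact for every continuous $g$ with $g(1)=0$. We may therefore replace $x$ by $x\max(1,x^*x)^{-1/2}$ and assume $\|x\|\le1$. Then

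$$v=\begin{pmatrix}(1-x^*x)^{1/2}&-x^*\\ x&(1-xx^*)^{1/2}\end{pmatrix}$$

is a unitary on $E^+\oplus E^-$, and

$$v(\pi^+(a)\oplus0)-(0\oplus\pi^-(a))v=\begin{pmatrix}(1-x^*x)^{1/2}\pi^+(a)&0\\ x\pi^+(a)-\pi^-(a)x&-\pi^-(a)(1-xx^*)^{1/2}\end{pmatrix}$$

is compact. So $\alpha=\pi^+\oplus0$ and $\beta=v^*(0\oplus\pi^-)v$ agree modulo compact operators.

Add the zero representation on $\ell^2\otimes IB$ to both, and use (S) to regard them as maps into $M(J)$. The fibres of $E^-$ at $0$ and $1$ vanish, so $\beta_0=\beta_1=0$. The representations $\alpha_0$ and $\alpha_1$ are unitarily equivalent to $\varphi\oplus0$ and $\psi\oplus0$ on $B\oplus H$. Restricting the two implementing unitaries to $B$ gives $V_0$ and $V_1$. ∎

## 3. The swap

Fix a Cuntz homotopy $(\alpha,\beta)$. The flip on $H\oplus H$ conjugates $\alpha_t\oplus\beta_t$ to $\beta_t\oplus\alpha_t$. We cut it off so that it becomes a compact perturbation of the identity. This will let us compress it later. It also turns the strict continuity of the homotopy into norm continuity of the error.

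**Lemma 2.** *There is a norm-continuous path $(R_\tau)_{\tau\ge0}$ of unitaries in $1+\mathcal K(H\oplus H)$, with $R_0=1$, such that for each $a\in A$ the operators*

$$\Delta_\tau(s,t;a)=R_\tau\big(\alpha_s(a)\oplus\beta_t(a)\big)-\big(\beta_s(a)\oplus\alpha_t(a)\big)R_\tau$$

*have the following properties.*

1. $\sup_t\|\Delta_\tau(t,t;a)\|\to0$ *as $\tau\to\infty$.*
2. $\Delta_\tau(s,t;a)$ *is norm-continuous in $(\tau,s,t)$.*

*Proof.* An approximate unit of $\mathcal K(H)$, regarded as a sequence of constant functions, is an approximate unit of $J$. So (Q) gives positive contractions $h_1,h_2,\dots\in\mathcal K(H)$ that form an approximate unit of $J$ and satisfy $\|[h_n,\beta(a)]\|\to0$ for all $a$. Put $h_0=0$ and interpolate linearly to define $h_\tau$ for $\tau\geq0$. Set

$$q=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad S=e^{i\pi q}=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad R_\tau=\exp(i\pi\,h_\tau\otimes q).$$

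Then $(R_\tau)$ is a norm-continuous path of unitaries in $1+\mathcal K(H\oplus H)$, and $R_0=1$. Fix $a$, and put $d=\alpha(a)-\beta(a)\in J$.

(1) In $M(M_2(J))$, the contractions $h_\tau\otimes q$ converge strictly to $1\otimes q$ and asymptotically commute in norm with $\beta(a)\oplus\beta(a)$. By the exponential series, $R_\tau$ converges strictly to $S$ and asymptotically commutes in norm with $\beta(a)\oplus\beta(a)$. The function $t\mapsto\Delta_\tau(t,t;a)$ equals

$$[R_\tau,\beta(a)\oplus\beta(a)]+R_\tau(d\oplus0)-(0\oplus d)R_\tau .$$

It therefore converges in the supremum norm to $S(d\oplus0)-(0\oplus d)S=0$.

(2) We have

$$\Delta_\tau(s,t;a)=(R_\tau-1)\big(\alpha_s(a)\oplus\beta_t(a)\big)-\big(\beta_s(a)\oplus\alpha_t(a)\big)(R_\tau-1)+\big(d_s\oplus(-d_t)\big).$$

The last term is norm-continuous. Each of the first two is the product of a bounded strictly continuous function and a norm-continuous function with compact values, so it is norm-continuous too. ∎

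**Proposition 3.** *Let $\mathcal F\subset A$ be finite and let $\eta>0$. There are an integer $m\geq2$ and a unitary $U\in1+\mathcal K(H^{2m})$ such that, with $\theta=\bigoplus_{j=1}^{m-1}(\beta_{j/m}\oplus\alpha_{j/m})$,*

$$\|U(\alpha_0\oplus\theta\oplus\beta_1)(a)-(\beta_0\oplus\theta\oplus\alpha_1)(a)U\|<\eta\qquad(a\in\mathcal F).$$

*Proof.* By Lemma 2(1), fix $\tau$ with $\sup_t\|\Delta_\tau(t,t;a)\|<\eta/2$ for $a\in\mathcal F$, and put $R=R_\tau$. By Lemma 2(2) and uniform continuity, choose $m\geq 2$ such that

$$\|\Delta_\tau(s,t;a)\|<\eta/2\qquad(a\in\mathcal F,\ |s-t|\le1/m).$$

Thus, for $|s-t|\le1/m$, the unitary $R$ conjugates $\alpha_s\oplus\beta_t$ to within $\eta/2$ of $\beta_s\oplus\alpha_t$ on $\mathcal F$. Define

$$U'=R^{\oplus m},\qquad U''=1_H\oplus R^{\oplus(m-1)}\oplus1_H,\qquad U=U''U'.$$

These unitaries lie in $1+\mathcal K(H^{2m})$. Writing $\alpha^j=\alpha_{j/m}$ and $\beta^j=\beta_{j/m}$, we obtain the approximate conjugacies

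$$\begin{aligned}
\alpha_0\oplus\theta\oplus\beta_1
&=(\alpha^0\oplus\beta^1)\oplus(\alpha^1\oplus\beta^2)\oplus\dots\oplus(\alpha^{m-1}\oplus\beta^m)\\
&\xrightarrow{\ U'\ }(\beta^0\oplus\alpha^1)\oplus(\beta^1\oplus\alpha^2)\oplus\dots\oplus(\beta^{m-1}\oplus\alpha^m)\\
&=\beta^0\oplus(\alpha^1\oplus\beta^1)\oplus\dots\oplus(\alpha^{m-1}\oplus\beta^{m-1})\oplus\alpha^m\\
&\xrightarrow{\ U''\ }\beta^0\oplus(\beta^1\oplus\alpha^1)\oplus\dots\oplus(\beta^{m-1}\oplus\alpha^{m-1})\oplus\alpha^m\\
&=\beta_0\oplus\theta\oplus\alpha_1 .
\end{aligned}$$

The norm of a block-diagonal operator is the largest of the norms of its blocks. So each arrow has error less than $\eta/2$ on $\mathcal F$, however large $m$ is. ∎

## 4. Proof of Theorem A

Conjugating $\psi$ by a unitary of $B$ does not change its $KK$-class, so we may assume $\varphi(1)=\psi(1)=p$. We regard $\varphi$ and $\psi$ as unital representations on $pB$. We may also assume that $\mathcal F$ contains $1$ and lies in the unit ball. Put $\eta=\min(\varepsilon,1)/5$.

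Lemma 1 and Proposition 3 give a representation $\theta$ on $H^{2m-2}$ and a unitary $U\in1+\mathcal K(H^{2m})$ such that

$$\|U\rho_0(a)-\rho_1(a)U\|<\eta\qquad(a\in\mathcal F),\tag{4.1}$$

where $\rho_0=V_0\varphi(\cdot) V_0^*\oplus\theta\oplus0$ and $\rho_1=0\oplus\theta\oplus V_1\psi(\cdot) V_1^*$.

**Step 1: discard the zero summands.** Let $E=\theta(1)H^{2m-2}$, a countably generated module, and let $\theta'$ be the unital representation obtained by restricting $\theta$ to $E$. Define adjointable isometries $I_0,I_1:pB\oplus E\to H^{2m}$ by

$$I_0(b,\xi)=(V_0b,\xi,0),\qquad I_1(b,\xi)=(0,\xi,V_1b).$$

Then $\rho_0=I_0(\varphi\oplus\theta')I_0^*$ and $\rho_1=I_1(\psi\oplus\theta')I_1^*$.

Put $X=I_1^*UI_0$, a contraction. Modulo compact operators it equals $I_1^*I_0=0\oplus1_E$. The identity of $pB$ is compact, so $X\in1+\mathcal K(pB\oplus E)$. Multiplying (4.1) by $I_1^*$ on the left and by $I_0$ on the right gives

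$$\|X(\varphi\oplus\theta')(a)-(\psi\oplus\theta')(a)X\|<\eta\qquad(a\in\mathcal F).$$

Also $X^*X=I_0^*U^*\rho_1(1)UI_0$ and $XX^*=I_1^*U\rho_0(1)U^*I_1$. By (4.1) with $a=1$, both are at distance less than $\eta$ from $1$.

**Step 2: absorb $\theta'$.** By the hypothesis on $\gamma$, there is a unitary $W:E\oplus H\to H$ with $\|W(\theta'\oplus\gamma)(a)W^*-\gamma(a)\|<\eta$ on $\mathcal F$. The contraction

$$Y=(1_{pB}\oplus W)(X\oplus1_H)(1_{pB}\oplus W)^*$$

lies in $1+\mathcal K(pB\oplus H)$. For $a\in\mathcal F$ it satisfies

$$\|Y^*Y-1\|<\eta,\quad\|YY^*-1\|<\eta,\quad\|Y(\varphi\oplus\gamma)(a)-(\psi\oplus\gamma)(a)Y\|<3\eta.\tag{4.2}$$

**Step 3: compress.** The projections $f_n=p\oplus e_n$ form an approximate unit of $\mathcal K(pB\oplus H)$. Since $Y-1$ is compact, $\|[f_n,Y]\|\to0$. Hence (4.2) shows that, for all large $n$, the element $y=f_nYf_n$ of the corner $f_nM_{r_n+1}(B)f_n$ satisfies

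$$\|y^*y-f_n\|<\eta,\quad\|yy^*-f_n\|<\eta,\quad\|y(\varphi\oplus\gamma_n)(a)-(\psi\oplus\gamma_n)(a)y\|<3\eta$$

for $a\in\mathcal F$. As $\eta<1$, the element $y$ is invertible in this corner. Its polar part $w=y|y|^{-1}$ is a unitary of the corner, and

$$\|w-y\|=\|f_n-|y|\|\le\|f_n-y^*y\|<\eta.$$

So $u=w+(1-f_n)$ is a unitary of $M_{r_n+1}(B)$ with

$$\|u(\varphi\oplus\gamma_n)(a)-(\psi\oplus\gamma_n)(a)u\|<5\eta\le\varepsilon\qquad(a\in\mathcal F).$$

Finally, $u$ commutes with $f_n=\varphi(1)\oplus\gamma_n(1)=\psi(1)\oplus\gamma_n(1)$. ∎

## 5. Proof of Theorem B

We run the construction of Proposition 3 over finer and finer partitions. The only additional point is that a new partition point can be inserted continuously.

Since $[\varphi,\psi]=0$ in Cuntz's picture, there is a Cuntz homotopy with $(\alpha_0,\beta_0)=(\varphi,\psi)$ and $\alpha_1=\beta_1=0$. Take $R_\tau$ and $\Delta_\tau$ from Lemma 2, and put

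$$\omega_\tau(\delta;a)=\max\{\|\Delta_\tau(s,t;a)\|:|s-t|\le\delta\}.$$

**The representation $\theta$.** Let $\mathcal H$ be the direct sum of copies $H_t^+$ of $H$, for rational $t\in[0,1)$, and copies $H_t^-$ of $H$, for rational $t\in(0,1]$. Let $\rho$ be the representation that acts by $\alpha_t$ on $H_t^+$ and by $\beta_t$ on $H_t^-$.

A *partition* will be a finite set $P\subset\mathbb Q\cap[0,1]$ containing $0$ and $1$. We write $\mu(P)$ for its mesh. Let $\rho^P$ be obtained from $\rho$ by interchanging $\alpha$ and $\beta$ on all summands whose index lies in $P$. Since $\alpha_1=\beta_1$,

$$\rho=\varphi\oplus\theta,\qquad\sigma:=\rho^{\{0,1\}}=\psi\oplus\theta,$$

where $\theta$ is the restriction of $\rho$ to the complement of $H_0^+$. This complement is isomorphic to $H$.

**One partition.** Let $R_\tau[s,t]$ act as $R_\tau$ on $H_s^+\oplus H_t^-$ and as the identity on the other summands. Put

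$$C_\tau(P)=\prod_{s<t\text{ consecutive in }P}R_\tau[s,t],\qquad D_\tau(P)=\prod_{t\in P\setminus\{0,1\}}R_\tau[t,t].$$

These are unitaries in $1+\mathcal K(\mathcal H)$. In each product the factors act on disjoint sets of summands. Hence

$$\begin{aligned}
\|C_\tau(P)\rho(a)-\rho^P(a)C_\tau(P)\|&\le\omega_\tau(\mu(P);a),\\
\|D_\tau(P)\sigma(a)-\rho^P(a)D_\tau(P)\|&\le\omega_\tau(\mu(P);a).
\end{aligned}\tag{5.1}$$

So $D_\tau(P)^*C_\tau(P)$ approximately conjugates $\rho$ to $\sigma$.

**Inserting a point.** Let $P'=P\cup\{x\}$, where $s<x<t$ and $s,t$ are consecutive in $P$. For $\lambda\in[0,1]$, let $Z_\lambda$ act as the scalar matrix $z_\lambda=e^{i\pi\lambda q}$ on $H_t^-\oplus H_x^-$ and as the identity elsewhere. Define unitaries

$$C_{\tau,\lambda}=Z_\lambda\,C_\tau(P)R_\tau[x,x]\,Z_\lambda^*\in1+\mathcal K(\mathcal H).$$

The flip $Z_1$ conjugates $R_\tau[s,t]R_\tau[x,x]$ to $R_\tau[s,x]R_\tau[x,t]$ and commutes with the other factors. Thus $C_{\tau,1}=C_\tau(P')$. Moreover $R_\tau[x,x]$ commutes with $C_\tau(P)$ and $D_\tau(P)$. It follows that

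$$\lambda\longmapsto D_\tau(P')^*C_{\tau,\lambda}\tag{5.2}$$

is a path from $D_\tau(P)^*C_\tau(P)$ to $D_\tau(P')^*C_\tau(P')$.

We now estimate $C_{\tau,\lambda}\rho(a)-\rho^{P'}(a)C_{\tau,\lambda}$. Write $R_\tau=(R^{ij})_{i,j=1}^2$. The submodule $(H_s^+\oplus H_x^+)\oplus(H_t^-\oplus H_x^-)$ reduces all the operators involved, and on it

$$C_{\tau,\lambda}=\begin{pmatrix}R^{11}\otimes1_2&R^{12}\otimes z_\lambda^*\\ R^{21}\otimes z_\lambda&R^{22}\otimes1_2\end{pmatrix}.$$

On this submodule the difference is therefore a $4\times4$ matrix. Each of its entries is a scalar of modulus at most $1$ times an entry of some $\Delta_\tau(s',t';a)$, with $s'\in\{s,x\}$ and $t'\in\{t,x\}$. Its norm is thus at most $4\omega_\tau(\mu(P);a)$. On the complement, the first estimate in (5.1) applies.

Combining this with the second estimate in (5.1) for $P'$, every unitary on the path (5.2) conjugates $\rho(a)$ to within $5\omega_\tau(\mu(P);a)$ of $\sigma(a)$.

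**The path.** Start from $P_0=\{0,1\}$ and insert the rationals of $(0,1)$ one at a time. This gives partitions $P_n$ whose meshes $\mu_n$ decrease to $0$. Concatenating the paths (5.2) gives a norm-continuous family of unitaries $U(\tau,\nu)\in1+\mathcal K(\mathcal H)$, for $\tau,\nu\ge0$. It satisfies $U(0,\nu)=1$ and

$$\|U(\tau,\nu)\rho(a)U(\tau,\nu)^*-\sigma(a)\|\le5\,\omega_\tau(\mu_n;a)\qquad(\nu\ge n).$$

Let $(a_i)$ be a dense sequence in $A$. By Lemma 2(2) and uniform continuity on $[0,k]\times[0,1]^2$, there are integers $n_k$ such that

$$\omega_\tau(\mu_{n_k};a_i)\le\sup_t\|\Delta_\tau(t,t;a_i)\|+\frac1k\qquad(\tau\le k,\ i\le k).$$

Choose a continuous function $\nu(\tau)$ with $\nu(\tau)\ge n_k$ on $[k-1,k]$ for every $k\geq1$, and put $U_\tau=U(\tau,\nu(\tau))$. Then $U_0=1$. By Lemma 2(1), $\|U_\tau\rho(a_i)U_\tau^*-\sigma(a_i)\|\to0$ for every $i$. By density, the same holds for every $a\in A$. ∎
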